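\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\newtheorem*{main}{Main Theorem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Char}{char}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Non-Liftable Sixfolds of Codimension $3$]
{Non-Liftable Sixfolds and the Failure of Kodaira Vanishing in
Codimension $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth subcanonical fourfolds in $\PP^7$ and sixfolds in
$\PP^9$, in characteristic $2$, whose hyperplane bundles violate the
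Kodaira vanishing theorem. All their deficiency modules are computed.

Infinitely many of the sixfolds are not Pfaffian, and lift neither to
characteristic $0$ nor modulo $4$, even as abstract varieties. The
obstruction to lifting is the parity that appears in Walter's criterion
for being Pfaffian.

The examples are Lagrangian degeneracy loci in the sense of Eisenbud,
Popescu and Walter. Their smoothness comes from a Bertini theorem for
such loci that is valid in every characteristic.
\end{abstract}

\maketitle

A smooth subvariety of small codimension in projective space is expected
to resemble a complete intersection. In codimension $3$ the model for
this resemblance is the structure theorem of Buchsbaum and Eisenbud
\cite{BE}. Call $X\subset\PP^N$ \emph{subcanonical} if
$\omega_X\cong\cO_X(a)$ for some $a$. Call it \emph{Pfaffian} if it is
cut out by the submaximal Pfaffians of a twisted alternating form on a
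vector bundle of odd rank. Okonek \cite{Okonek} asked whether the first
property implies the second in codimension $3$. Walter \cite{Walter}
reduced this to a condition on the middle cohomology of a square root of
$\omega_X$. Eisenbud, Popescu and Walter \cite{EPW} then found varieties
that fail it.

In dimensions $n\equiv 2\pmod 4$ Walter's condition can fail only in
characteristic $2$. The smooth examples of this kind in \cite{EPW} are
Enriques surfaces in $\PP^5$. Every smooth projective surface embeds in
$\PP^5$, so these say little about small codimension. The next case is
that of sixfolds in $\PP^9$, which lie on the boundary $n=2N/3$ of
Hartshorne's conjecture on complete intersections \cite{Hartshorne}.
Complete intersections satisfy Kodaira vanishing for $\cO(1)$, and they
lift to characteristic $0$.

\begin{question}
Do smooth subcanonical fourfolds in $\PP^7$ and sixfolds in $\PP^9$
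share these two properties\textup?
\end{question}

We show that the first fails in both dimensions, and that the second
fails for sixfolds.

\begin{main}
Let $k$ be an algebraically closed field of characteristic $2$, and let
$r\ge1$.
\begin{enumerate}
\item[(a)] There is a smooth connected sixfold $X_r\subset\PP^9_k$ with
$\omega_{X_r}\cong\cO_{X_r}(16r)$ and $H^q(\cO_{X_r})=0$ for
$1\le q\le4$, such that
\[
H^5(\cO_{X_r}(-j))\neq0\qquad\text{for } 1\le j\le r-5 .
\]
\item[(b)] There is a smooth connected fourfold $Y_r\subset\PP^7_k$ with
$\omega_{Y_r}\cong\cO_{Y_r}(8r+2)$, such that
\[
H^3(\cO_{Y_r}(-j))\neq0\qquad\text{for } 1\le j\le 2r-5 .
\]
\item[(c)] If $r$ is odd, then neither $X_r$ nor $Y_r$ is Pfaffian, and
the abstract variety $X_r$ lifts neither to $W_2(k)$ nor to
characteristic $0$.
\end{enumerate}
\end{main}

With no restriction on the codimension, non-liftable varieties go back
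to Serre \cite{Serre}, and counterexamples to Kodaira vanishing go back
to Raynaud \cite{Raynaud}. Lauritzen and Rao \cite{LR} gave
counterexamples with a very ample line bundle. The non-liftability in
(c) does not follow from (a) by the theorem of Deligne and Illusie
\cite{DI}, which in characteristic $2$ gives vanishing only in degrees
$0$ and $1$. We use instead a version modulo $4$ of the theorem of Atiyah
and Hirzebruch \cite{AH} that a closed spin manifold of dimension $8s+4$
has even $\hat A$-genus.

The bundle behind the examples is the pullback of a spinor bundle along
the inseparable map from $\PP^{2m-1}$ onto a smooth quadric of the same
dimension. For $m=3$ this map underlies Tango's rank $2$ bundle on
$\PP^5$; see \cite{Tango} and \cite{Faenzi}. We describe the pullback by
a matrix of square zero. Kumar, Peterson and Rao \cite{KPR} used such
matrices to construct bundles of small rank.

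The result has definite limits. It concerns characteristic $2$ only.
Vanishing fails only in degree $n-1$, which is outside the range of
Barth's theorem. So the examples do not decide whether that theorem holds
for coherent cohomology in positive characteristic. They are also not
counterexamples to Hartshorne's conjecture.

\subsection*{Structure of the paper}

The facts needed from \cite{EPW} and \cite{Walter} are collected in
\S\ref{review}. The Bertini theorem is proved in \S\ref{bertini}, and
the bundle is constructed in \S\ref{spinor}. These are combined in
\S\ref{examples} to produce the varieties. The obstruction to lifting is
the subject of \S\ref{lifting}.

\section{Lagrangian degeneracy loci}
\label{review}

The field $k$ is algebraically closed throughout. Its characteristic is
arbitrary until \S\ref{spinor}.

Let $(V,q)$ be a nondegenerate quadratic space of even dimension, with
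polar form $B(u,v)=q(u+v)-q(u)-q(v)$. A subspace is \emph{Lagrangian} if
it has half the dimension of $V$ and $q$ vanishes on it. Such subspaces
fall into two families, each parametrized by an orthogonal Grassmannian.
The parity of $\dim(L\cap W)$ depends only on the families of $L$ and
$W$.

Fix a Lagrangian $W$. In the family where this parity is odd, put
$\sigma_i(W)=\{L\mid\dim(L\cap W)\ge i\}$.

\begin{lemma}[{\cite[Lemmas 1.1 and 1.2]{EPW}}]
\label{schubert}
The Schubert varieties $\sigma_3(W)$ and $\sigma_5(W)$ have codimensions
$3$ and $10$, and the first is smooth away from the second. The tangent
space to the orthogonal Grassmannian at $L$ is $\Lambda^2L^*$. If
$F=L\cap W$ has dimension $3$, then the tangent space to $\sigma_3(W)$ at
$L$ is the kernel of $\Lambda^2L^*\to\Lambda^2F^*$.
\end{lemma}

Here a first-order deformation $u\mapsto u+\varepsilon\dot u$ of $L$
corresponds to the alternating form $(u,v)\mapsto B(u,\dot v)$.

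A Lagrangian subbundle $\cE\subset V\otimes\cO_{\PP^N}$ defines a
morphism $f$ from $\PP^N$ to an orthogonal Grassmannian. Let $\mathbb G$
be the family of Lagrangians that meet the fibers of $\cE$ in odd
dimension. For $W\in\mathbb G$ let $Z_W$ be the scheme
$f^{-1}(\sigma_3(W))$.

\begin{theorem}[{\cite[Theorem 2.1]{EPW}, \cite{EPW2}}]
\label{resolution}
Write $\det\cE\cong\cO(-2\ell)$. Suppose that $W\in\mathbb G$ is general
and that $Z=Z_W$ has codimension $3$. Then
$\omega_Z\cong\cO_Z(2\ell-N-1)$, and there is an exact sequence
\begin{equation}
\label{res}
0\to\cO(-2\ell)\to\cE(-\ell)\to W^*\otimes\cO(-\ell)\to\cI_Z\to0 .
\end{equation}
\end{theorem}

Breaking \eqref{res} into two short exact sequences gives
\begin{equation}
\label{shift}
H^i(\cI_Z(t))\cong H^{i+1}(\cE(t-\ell))\qquad(1\le i\le N-3).
\end{equation}
The shift $\ell$ is only half the degree of $\cE^*$. This is what will
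allow the cohomology of $Z$ to reach negative twists.

\begin{theorem}[Walter \cite{Walter}; see {\cite[Theorem 3.1]{EPW}}]
\label{walter}
Suppose that $\Char(k)=2$. Let $Z\subset\PP^{n+3}$ be smooth and
connected of even dimension $n\ge2$, with $\omega_Z\cong\cO_Z(2a)$. Then
$Z$ is Pfaffian if and only if $H^{n/2}(\cO_Z(a))$ has even dimension and
the cup product vanishes on some subspace of half that dimension.
\end{theorem}

\section{A Bertini theorem}
\label{bertini}

In positive characteristic the general $Z_W$ need not be smooth, because
$f$ may be inseparable. We remove this difficulty by adding a fixed
summand to $\cE$. The dimension count is modeled on
\cite[Lemma 5.2]{EPW}, which treats one particular bundle.

Let $\PP^N$ be the space of lines in $T$. Give $T\oplus T^*$ the
quadratic form $q(v,\omega)=\omega(v)$. Then
\[
\cH=\cO(-1)\oplus\Omega^1(1)\subset(T\oplus T^*)\otimes\cO
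\]
is a Lagrangian subbundle with determinant $\cO(-2)$. Its fiber at
$x=[\xi]$ is $k\xi\oplus\xi^\perp$.

\begin{theorem}
\label{smooth}
Let $4\le N\le9$, and let $\cE_0$ be any Lagrangian subbundle of a
trivial orthogonal bundle on $\PP^N$. Put
$\cE=\cE_0\oplus\cH^{\oplus5}$. Then for general $W\in\mathbb G$ the
scheme $Z_W$ is nonempty and smooth of codimension $3$.
\end{theorem}

\begin{proof}
Fix $x=[\xi]$. For a three-dimensional subspace $F\subset\cE(x)$, let
\[
\tau_F:T_x\PP^N\xrightarrow{df}\Lambda^2\cE(x)^*\to\Lambda^2F^*
\]
be the composite. Call $F$ \emph{bad} if $\tau_F$ is not surjective. By
Lemma \ref{schubert}, if $\cE(x)\cap W$ has dimension $3$ and is not bad,
then $Z_W$ is smooth of codimension $3$ at $x$.

We claim that the bad subspaces have codimension at least $N-2$ in
$\Gr(3,\cE(x))$. First we compute the differential for $\cH$. A tangent
vector $\eta\in T/k\xi$ moves $\lambda\xi$ to
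$\lambda(\xi+\varepsilon\eta)$. It moves $\omega\in\xi^\perp$ to
$\omega+\varepsilon\dot\omega$, where $\dot\omega(\xi)=-\omega(\eta)$. So
it gives the alternating form
\[
\bigl((\lambda\xi,\omega),(\lambda'\xi,\omega')\bigr)\longmapsto
\omega(\eta)\lambda'-\lambda\,\omega'(\eta).
\]

It is enough to prove the claim for linear maps $k^3\to\cE(x)$ in place
of subspaces. Put $K=(k^3)^*$. Such a map consists of a map
$\phi:k^3\to\cE_0(x)$ together with elements
\[
\lambda_j\in K,\qquad\omega_j\in\Hom(T_x\PP^N,K)\qquad(1\le j\le5).
\]
The associated element of $\Hom(T_x\PP^N,\Lambda^2K)$ is
\[
\tau=\tau_0(\phi)+\sum_{j=1}^5\omega_j\wedge\lambda_j ,
\]
where $\tau_0(\phi)$ depends only on $\phi$.

The locus where the $\lambda_j$ span a space of dimension at most $1$ has
codimension $8\ge N-2$. Outside it we have
$\sum_jK\wedge\lambda_j=\Lambda^2K$. Hence, for fixed $\phi$ and
$\lambda_j$, the affine linear map $(\omega_j)\mapsto\tau$ is surjective.
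The $3\times N$ matrices of rank less than $3$ have codimension $N-2$.
This proves the claim.

The $W\in\mathbb G$ that meet $\cE(x)$ in dimension exactly $3$ form a
locus of codimension $3$. The map $W\mapsto\cE(x)\cap W$ from this locus
to $\Gr(3,\cE(x))$ has isomorphic fibers, since the stabilizer of
$\cE(x)$ acts transitively on the Grassmannian. So the $W$ with bad
intersection have codimension at least $3+(N-2)=N+1$ in $\mathbb G$.
Those that meet $\cE(x)$ in dimension at least $5$ have codimension
$10\ge N+1$. As $x$ varies in $\PP^N$, these loci cannot fill a dense
subset of $\mathbb G$. Thus the general $Z_W$ is smooth of codimension
$3$ at each of its points.

Finally, the incidence variety $\{(x,W)\mid x\in Z_W\}$ is projective and
irreducible of dimension $\dim\mathbb G+N-3$. At a pair whose
intersection has dimension $3$ and is not bad, its fiber over $\mathbb G$
has dimension $N-3$. So it maps onto $\mathbb G$, and $Z_W$ is nonempty.
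\end{proof}

\section{A Lagrangian bundle in characteristic $2$}
\label{spinor}

From now on $\Char(k)=2$. Fix $m\ge3$ and put $N=2m-1$. Let
\[
R=k[x_1,y_1,\dots,x_m,y_m]
\]
be the coordinate ring of $\PP^N$. Let
$\Lambda=\bigotimes_{i=1}^m(k\oplus ke_i)$. It has a basis $e_I$ indexed
by the subsets $I\subset\{1,\dots,m\}$. We give it the hyperbolic form
\[
q\Bigl(\sum a_Ie_I\Bigr)=\sum_{\{I,I^c\}}a_Ia_{I^c},
\]
the sum being over unordered pairs of complementary subsets. The polar
form $B$ is the tensor product of the forms
$B_i(a+be_i,a'+b'e_i)=ab'+ba'$.

Put $z_i=y_i+x_ie_i$. Define $D_i$ on the $i$th factor by
\begin{equation}
\label{Di}
D_i(u)=B_i(u,z_i)z_i,\qquad\text{that is,}\qquad
D_i(a+be_i)=(x_ia+y_ib)z_i .
\end{equation}
These operators commute, and each is self-adjoint. Each has square zero,
because $B_i(z_i,z_i)=2x_iy_i=0$. Since the characteristic is $2$, the
sum $D=\sum D_i$ also has square zero. It is a self-adjoint endomorphism
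of $\Lambda\otimes R$ of degree $2$. Let
\[
\cS=\ker\bigl(D:\Lambda\otimes\cO\to\Lambda\otimes\cO(2)\bigr).
\]

\begin{proposition}
\label{bundle}
The sheaf $\cS$ is a Lagrangian subbundle of $\Lambda\otimes\cO$ with
determinant $\cO(-2^{m-1})$. For $1\le j\le N-1$ the module $H^j_*(\cS)$
is one-dimensional and lies in degree $m-2j$.
\end{proposition}

\begin{proof}
At each point of $\PP^N$ some $z_i$ is nonzero. There $D_i$ has rank $1$
on a two-dimensional space, so it has no homology. By the K\"unneth
formula $D$ has no homology on any fiber. Hence $\cS$ is a subbundle of
rank $2^{m-1}$, and $D$ gives an exact sequence
\begin{equation}
\label{periodic}
0\to\cS\to\Lambda\otimes\cO\to\cS(2)\to0 .
\end{equation}
Taking first Chern classes gives the determinant.

Each fiber of $\cS$ is spanned by the vectors $De_I$. These are mutually
orthogonal, since $B(Du,Dv)=B(u,D^2v)=0$. If $e_J$ occurs in $De_I$, then
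$J$ differs from $I$ in at most one element. Two such subsets differ in
at most two elements, so they are not complementary when $m\ge3$. Thus
$q(De_I)=0$, and $\cS$ is Lagrangian.

By \eqref{periodic}, $H^1(\cS(t))$ is the homology of
$(\Lambda\otimes R,D)$ in degree $t+2$. This differential module is the
tensor product over $k$ of the modules
$(k\oplus ke_i)\otimes k[x_i,y_i]$ with differentials $D_i$. By
\eqref{Di}, the kernel of $D_i$ is $k[x_i,y_i]z_i$ and its image is
$(x_i,y_i)z_i$. So each factor has one-dimensional homology, in degree
$1$. The homology of $D$ is therefore one-dimensional, in degree $m$.
This settles $j=1$. The other cases follow from the isomorphisms
\[
H^{j+1}(\cS(t))\cong H^j(\cS(t+2))\qquad(1\le j\le N-2)
\]
given by \eqref{periodic}.
\end{proof}

Let $\pi_r:\PP^N\to\PP^N$ raise each coordinate to the $r$th power. Put
\[
\cS_r=\pi_r^*\cS,\qquad A_r=R/(x_1^r,y_1^r,\dots,x_m^r,y_m^r).
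\]
Then $\cS_r$ is again a Lagrangian subbundle of $\Lambda\otimes\cO$. The
ring map $R\to R$ that defines $\pi_r$ is finite and flat, and it
multiplies degrees by $r$. Flat base change on the punctured affine cone
gives
\begin{equation}
\label{pullback}
H^j_*(\cS_r)\cong A_r\bigl(-r(m-2j)\bigr)\qquad(1\le j\le N-1).
\end{equation}
The algebra $A_r$ is nonzero exactly in the degrees from $0$ to
$2m(r-1)$.

\section{Fourfolds in $\PP^7$ and sixfolds in $\PP^9$}
\label{examples}

\begin{theorem}
\label{construction}
Let $m\in\{4,5\}$ and $r\ge1$. Put $n=2m-4$ and $\ell=2^{m-2}r+5$. Let
$Z$ be a general degeneracy locus of $\cS_r\oplus\cH^{\oplus5}$ on
$\PP^{2m-1}$. Then $Z$ is a smooth connected $n$-fold with
$\omega_Z\cong\cO_Z(2\ell-2m)$, and
\begin{equation}
\label{deficiency}
H^i_*(\cI_Z)\cong A_r(-t_i),\qquad t_i=\ell+r(m-2i-2)\qquad(1\le i\le n).
\end{equation}
Moreover
\begin{equation}
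\label{parity}
h^{n/2}(\cO_Z(\ell-m))\equiv r\pmod2 .
\end{equation}
\end{theorem}

\begin{proof}
The bundle has determinant $\cO(-2^{m-1}r-10)=\cO(-2\ell)$. Theorems
\ref{smooth} and \ref{resolution} give smoothness, the dimension and the
canonical bundle. Since $H^j_*(\cH)=0$ for $2\le j\le N-1$, formula
\eqref{deficiency} follows from \eqref{shift} and \eqref{pullback}. As
$t_1>0$, we have $H^1(\cI_Z)=0$, so $Z$ is connected.

The group in \eqref{parity} is $H^{m-1}(\cI_Z(\ell-m))$, and
$t_{m-1}=\ell-rm$. So this group is the part of $A_r$ of degree $m(r-1)$.
Replacing each exponent $a$ by $r-1-a$ is an involution of its monomial
basis. The involution has one fixed point if $r$ is odd, and none if $r$
is even.
\end{proof}

\begin{proof}[Proof of the Main Theorem, except for non-liftability]
Recall that $H^q(\cO_Z(t))\cong H^{q+1}(\cI_Z(t))$ for $1\le q\le n-1$.

Let $X_r$ be the variety obtained for $m=5$. Then $\ell=8r+5$ and
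$t_i=(11-2i)r+5$. This is positive for $i\le5$, so $H^q(\cO_{X_r})=0$ for
$1\le q\le4$. Since $t_6=5-r$, we have
\[
H^5(\cO_{X_r}(t))\ne0\iff 5-r\le t\le 9r-5 .
\]
This proves (a).

Let $Y_r$ be the variety obtained for $m=4$. Then $\ell=4r+5$ and
$t_4=5-2r$, so
\[
H^3(\cO_{Y_r}(t))\ne0\iff 5-2r\le t\le 6r-3 .
\]
This proves (b).

If $r$ is odd, then \eqref{parity} and Theorem \ref{walter} show that
neither variety is Pfaffian.
\end{proof}

\section{An obstruction to lifting}
\label{lifting}

Let $X$ be a smooth connected projective variety of even dimension $n$,
with a line bundle $\theta$ such that $\theta^{\otimes2}\cong\omega_X$.
By Serre duality the cup product on $H^{n/2}(\theta)$ is nondegenerate,
and
\begin{equation}
\label{chi}
\chi(\theta)\equiv h^{n/2}(\theta)\pmod 2 .
\end{equation}
If $n/2$ is odd, the cup product is skew-symmetric. Over a field of
characteristic different from $2$ it is then alternating, and
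$\chi(\theta)$ is even. In characteristic $2$ a lifting modulo $4$ has
the same effect. The proof is a coherent version of the relation
$Sq^{s}=Sq^1Sq^{s-1}$ for odd $s$.

\begin{proposition}
\label{alternating}
Suppose that $n\equiv2\pmod4$, and that $(X,\theta)$ has a flat lifting
$(\tilde X,\tilde\theta)$ to $W_2=W_2(k)$ with
$\tilde\theta^{\otimes2}\cong\omega_{\tilde X/W_2}$. Then the cup product
on $H^{n/2}(\theta)$ is alternating.
\end{proposition}

\begin{proof}
Write $\tilde\omega=\omega_{\tilde X/W_2}$. Let
$\beta:H^{n-1}(\omega_X)\to H^n(\omega_X)$ be the connecting map of
\[
0\to\omega_X\xrightarrow{\,2\,}\tilde\omega\to\omega_X\to0 .
\]
By duality over the self-injective ring $W_2$, the module
$H^n(\tilde\omega)$ is dual to $H^0(\cO_{\tilde X})=W_2$. So it has
length $2$. Since $H^n(\omega_X)$ has length $1$, it follows that
$\beta=0$.

We use \v Cech cochains for a finite ordered affine cover of $\tilde X$.
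Steenrod's products $\cup_i$ \cite{Steenrod} are signed sums of products
of values on faces. So they are defined on cochains with values in
$\tilde\theta$, and they take values in $\tilde\omega$. For cochains
$u,v$ of degrees $a,b$ they satisfy Steenrod's coboundary formula
\begin{multline*}
\delta(u\cup_iv)=(-1)^{a+b-i}u\cup_{i-1}v+(-1)^{ab+a+b}v\cup_{i-1}u\\
+\delta u\cup_iv+(-1)^au\cup_i\delta v ,
\end{multline*}
where $\cup_0$ is the cup product.

Let $\bar u$ be a cocycle of the odd degree $n/2$ with values in
$\theta$. Lift it to a cochain $u$ with values in $\tilde\theta$. Then
$\delta u=2w$ for some cochain $w$, and by flatness the reduction
$\bar w$ is a cocycle. The formula with $i=1$ gives
\[
\delta(u\cup_1u)=2\,(-u\cup u+w\cup_1u-u\cup_1w).
\]
Thus $\bar u\cup_1\bar u$ is a cocycle, and
\[
\beta[\bar u\cup_1\bar u]
=[\bar u\cup\bar u+\bar w\cup_1\bar u+\bar u\cup_1\bar w].
\]
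By the formula with $i=2$, the last two terms add up to
$\delta(\bar u\cup_2\bar w)$. Hence
$[\bar u]^2=\beta[\bar u\cup_1\bar u]=0$.
\end{proof}

By a \emph{lifting of $X$ to characteristic $0$} we mean a smooth proper
scheme over a discrete valuation ring of characteristic $0$ whose special
fiber is obtained from $X$ by extension of scalars.

\begin{theorem}
\label{nolift}
Suppose that $n\equiv2\pmod4$, that $H^1(\cO_X)=H^2(\cO_X)=0$, and that
$h^{n/2}(\theta)$ is odd. Then $X$ lifts neither to $W_2(k)$ nor to
characteristic $0$.
\end{theorem}

\begin{proof}
Because $H^2(\cO_X)=0$, the bundle $\theta$ extends to every flat
deformation of $X$ over an Artinian local ring. Because $H^1(\cO_X)=0$, a
line bundle has at most one such extension up to isomorphism. So the
square of the extension of $\theta$ is the relative canonical bundle.

A lifting to $W_2(k)$ would therefore satisfy the hypothesis of
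Proposition \ref{alternating}. This is impossible, since a space of odd
dimension carries no nondegenerate alternating form.

For a lifting to characteristic $0$ we may assume that the base is
complete. By Grothendieck's existence theorem, $\theta$ then extends to a
square root of the relative canonical bundle. Its Euler characteristic is
even on the generic fiber. By \eqref{chi} it is odd on the special fiber.
This is a contradiction.
\end{proof}

\begin{proof}[End of the proof of the Main Theorem]
For odd $r$, apply Theorem \ref{nolift} to $X_r$ and
$\theta=\cO_{X_r}(8r)$. The hypotheses hold by part (a) and
\eqref{parity}.
\end{proof}

Proposition \ref{alternating} also explains Walter's exceptional case in
characteristic $2$.

\begin{corollary}
Let $X\subset\PP^{n+3}_k$ be smooth and connected of dimension
$n\equiv2\pmod4$, with $\omega_X\cong\cO_X(2a)$. Suppose that $X$ has a
lifting to $W_2(k)$ on which $\cO_X(a)$ extends to a square root of the
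relative canonical bundle. Then $X$ is Pfaffian.
\end{corollary}

\begin{proof}
The cup product on $H^{n/2}(\cO_X(a))$ is nondegenerate and alternating.
So it vanishes on a subspace of half the dimension, and Theorem
\ref{walter} applies.
\end{proof}

\end{document}
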